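\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[An exact integrality criterion]{An exact integrality criterion for a system of discrete equations with the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a four-parameter system of two bilinear discrete equations which contains the Somos-4 and Somos-5 equations as special cases. Svinin recently proved its Laurent property and derived sufficient conditions for its solutions to be integral. We obtain a necessary and sufficient condition. It is valid for every non-singular solution and every discrete valuation, and it reduces integrality to the inspection of finitely many explicitly located terms. The growth rate of the valuations is given in closed form through the invariants of the system. We also sharpen the strong Laurent property, and we show that no statement of that type can give an exact criterion. As an application, Svinin's conjecture on common divisors is proved.
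\end{abstract}

\maketitle

\section*{Introduction}

The Somos-4 and Somos-5 equations
\begin{align}
x_nx_{n+4}&=\alpha\,x_{n+1}x_{n+3}+\beta\,x_{n+2}^2,\label{S4}\\
x_nx_{n+5}&=\alpha_0\,x_{n+2}x_{n+3}+\alpha_1\,x_{n+1}x_{n+4}\label{S5}
\end{align}
often produce integers, although each step involves a division. For initial values $\pm1$ this is explained by the Laurent property \cite{FZ}. Hone and Swart \cite{HS} took up the problem of determining when such recurrences give integer sequences. They obtained broad sufficient conditions from a strong form of the Laurent property. Another sufficient condition for \eqref{S5} was found recently in \cite{Sv2}.

The subject of this paper is the system
\begin{equation}
\begin{aligned}
x_ny_{n+3}&=a\,x_{n+1}y_{n+2}+b\,x_{n+2}y_{n+1},\\
y_nx_{n+3}&=d\,y_{n+1}x_{n+2}+c\,y_{n+2}x_{n+1},
\end{aligned}\label{sys}
\end{equation}
studied by Svinin \cite{Sv1}. The parameters and the terms lie in an arbitrary field $F$.

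\begin{definition}
A solution $(x_n,y_n)_{n\in\Z}$ is \emph{non-singular} if none of its terms vanishes. Only such solutions are considered below.
\end{definition}

\begin{remark}\label{special}
Equation \eqref{S4} is the case $y_n=x_{n+1}$, $(a,b,c,d)=(\alpha,\beta,1,0)$ of \eqref{sys}. Equation \eqref{S5} is the case $y_n=x_{n+2}$, $(a,b,c,d)=(\alpha_1,\alpha_0,0,1)$. Our theorems therefore apply to both equations, with arbitrary coefficients.
\end{remark}

Put $v_n=1/u_n=x_ny_{n+1}/(y_nx_{n+1})$. By \cite{Sv1}, the quantity
\begin{equation}
H=a(u_n+u_{n+1})+d(v_n+v_{n+1})+b\,u_nu_{n+1}+c\,v_nv_{n+1}\label{H}
\end{equation}
does not depend on $n$, and both components satisfy \eqref{S5} with
\[
\alpha_1=ad-bc,\qquad \alpha_0=a^2c+d^2b+bcH .
\]
We shall also need
\begin{gather*}
J=\alpha_0+\alpha_1H=a^2c+d^2b+adH,\qquad K=\frac{a\,x_2y_0+d\,x_0y_2}{x_1y_1},\\
\Delta=\alpha_0H^3+\alpha_1^2H^2-18\alpha_0\alpha_1H-16\alpha_1^3-27\alpha_0^2 .
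\end{gather*}

The main theorem of \cite{Sv1} says that all terms are Laurent polynomials over $\Z[a,b,c,d]$ in the six initial values. Its strong form \cite[Section 5]{Sv1} places the terms in the ring
\[
\mathcal R^*=\Z[x_0^{\pm1},x_1^{\pm1},x_2,y_0^{\pm1},y_1^{\pm1},y_2;a,b,c,d,\xi,\eta],\qquad \xi=adH,\quad \eta=bcH .
\]
Our first result gives a smaller ring, in which only one term is inverted.

\begin{theorem}\label{laurent}
Let $\Lambda=\Z[\alpha_0,\alpha_1,J,K]$. For every $n\ge0$,
\[
x_n\in\Lambda[x_0^{\pm1},x_1,x_2,x_3],\qquad x_{-n}\in\Lambda[x_0^{\pm1},x_{-1},x_{-2},x_{-3}].
\]
The same holds with $y$ in place of $x$.
\end{theorem}

Like its predecessors, this theorem gives only a sufficient condition for integrality. To state an exact one, fix a discrete valuation $\nu$ on $F$, and call an element \emph{integral} if its valuation is non-negative. The number
\[
e=\min\{\nu(\alpha_1)/2,\ \nu(\alpha_0)/3\}
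\]
is finite, because \eqref{S5} has no non-singular solutions when $\alpha_0=\alpha_1=0$.

\begin{definition}\label{kinds}
If $e\le\nu(H)$, we say that $\nu$ is \emph{of the first kind} and put $\kappa=e/4$, $\rho=2$. Otherwise $\nu$ is \emph{of the second kind}, and we put
\begin{gather*}
\ell=\nu(J)-3\nu(H),\qquad m=\nu(\Delta)-6\nu(H),\\
\kappa=\frac14\left(\nu(H)+\Bigl(\frac1\ell+\frac2m\Bigr)^{-1}\right).
\end{gather*}
Here $\ell$ and $m$ are positive, at most one of them is infinite, and $1/\infty=0$. If both are finite, $\rho$ is the least positive even integer such that $2\ell+m$ divides $\rho\ell$. If one is infinite, we call $\nu$ \emph{exceptional} and put $\rho=2$.
\end{definition}

The following is the main result of the paper.

\begin{theorem}\label{main}
Let $(x_n,y_n)$ be a non-singular solution of \eqref{sys}.

\textup{(a)} Suppose that $\nu$ is not exceptional. To each residue class $C$ modulo $\rho$ there is attached a polynomial $\varphi(n)=\kappa n^2+\lambda n+\mu$ with rational coefficients such that $\nu(x_n)\ge\varphi(n)$ on $C$, with equality at one at least of any two neighbouring points of $C$. It is determined by
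\begin{equation}
\varphi(n)=\min\Bigl\{\nu(x_n),\ \tfrac12\nu(x_{n-\rho}x_{n+\rho})-\kappa\rho^2\Bigr\},\qquad n\in C.\label{phi}
\end{equation}
If $\nu$ is exceptional, the first assertion holds with $\varphi$ replaced by the minimum of at most two such polynomials, which are described in Section \ref{second}.

\textup{(b)} Let $I=\Z$ or $I=\Z_{\ge0}$. All terms $x_n$ with $n\in I$ are integral if and only if the following conditions hold for each class $C$ and each polynomial $\varphi$ attached to it:
\begin{enumerate}
\item[(i)] $\varphi$ is bounded below on $C\cap I$;
\item[(ii)] for a point $n_0\in C\cap I$ at which $\varphi$ is least, those of the terms $x_{n_0-\rho}$, $x_{n_0}$, $x_{n_0+\rho}$ whose indices lie in $I$ are integral.
\end{enumerate}

Both parts hold for $(y_n)$ as well, with the same $\kappa$ and $\rho$.
\end{theorem}

Let $R$ be a Krull domain with fraction field $F$, for instance a ring of algebraic integers or a unique factorization domain. Then $R$ is an intersection of discrete valuation rings. By the Laurent property, one only has to examine the finitely many valuations at which a parameter is not integral or an initial value is not a unit. So Theorem \ref{main} characterizes, by finitely many conditions, the solutions that lie in $R$. For $R=\Z$ it is an algorithm.

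The substitution $(x_n,y_n)\mapsto(AB^nx_n,AB^ny_n)$ preserves the system and $H$. Up to this rescaling, the criterion takes a closed form.

\begin{corollary}\label{closed}
A non-singular rational solution can be rescaled so that $x_n,y_n\in\Z$ for all $n\ge0$ if and only if $\kappa\ge0$ for every $p$-adic valuation. When $a,b,c,d\in\Z$, this means that
\begin{equation}
\frac1{\nu_p(J)+3\tau}+\frac2{\nu_p(\Delta)+6\tau}\le\frac1\tau\label{ineq}
\end{equation}
for every prime $p$ with $\tau:=-\nu_p(H)>0$. In that case the denominators of $\xi$ and $\eta$ are coprime. If also $J\ne0$, every prime in the denominator of $H$ divides $bc$.
\end{corollary}

The non-linearity of \eqref{ineq} cannot be avoided. The next statement shows that no finitely generated ring, such as those of \cite{HS,Sv1,Sv2} or Theorem \ref{laurent}, can yield an exact criterion.

\begin{corollary}\label{nofinite}
There is no finite family of rational functions over $\mathbb Q$ in the ten data $(x_0,x_1,x_2,y_0,y_1,y_2;a,b,c,d)$ with the following property: for every prime $p$ and all positive rational data at which the functions are defined, the terms $x_n,y_n$, $n\ge0$, are all $p$-integral exactly when all the functions are.
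\end{corollary}

\begin{remark}
The valuations of division polynomials, which form special Somos-4 sequences, were studied by Cheon and Hahn \cite{CH} and found in closed form by Stange \cite{St}. For elliptic nets see \cite{ABY,AY}. The shape of formula \eqref{formula} below, a quadratic term plus a periodic term plus a local correction, is familiar from \cite{St} and from the theory of N\'eron local heights. So is the use of Tate's uniformization. The ultradiscrete Somos equations \cite{FH,Na} govern valuations only when no cancellation occurs. Our contribution is to treat every non-singular solution, including those on singular curves, to express the result through the invariants, and to derive the criterion. To our knowledge, no necessary and sufficient condition was previously available even for \eqref{S4}.
\end{remark}

Section \ref{inv} collects the identities we need, and Section \ref{strong} proves Theorem \ref{laurent}. The two kinds of valuations are treated in Sections \ref{first} and \ref{second}. Section \ref{proofs} completes the proofs of Theorem \ref{main} and its corollaries. Section \ref{examples} contains two examples, one of which settles a conjecture from \cite{Sv1}.

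\section{A 2-invariant and the connection with the Somos-5 equation}\label{inv}

The system has two symmetries: the exchange $x\leftrightarrow y$, $a\leftrightarrow d$, $b\leftrightarrow c$, and the reflection $(x_n,y_n)\mapsto(y_{-n},x_{-n})$. Define
\[
K_n=\frac{a\,x_{n+1}y_{n-1}+d\,x_{n-1}y_{n+1}}{x_ny_n},
\]
so that $K=K_1$. The exchange preserves $K_n$, $H$, $\alpha_0$ and $\alpha_1$. It therefore suffices to prove our statements for $(x_n)$. The reflection sends $K_n$ to $K_{-n}$ and $v_n$ to $v_{-n-1}$.

\begin{lemma}\label{Klemma}
We have $K_{n+2}=K_n$, and
\begin{equation}
x_{n-2}x_{n+2}=K_{n+1}\,x_{n-1}x_{n+1}-\alpha_1x_n^2 .\label{four}
\end{equation}
\end{lemma}

\begin{proof}
Multiply the second equation of \eqref{sys} by $x_{n-1}$ and apply the first one:
\[
y_nx_{n-1}x_{n+3}=d\,x_{n-1}y_{n+1}x_{n+2}+c\,x_{n+1}(a\,x_ny_{n+1}+b\,x_{n+1}y_n).
\]
Substituting $c\,x_ny_{n+1}=y_{n-1}x_{n+2}-d\,y_nx_{n+1}$, we get
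\[
x_{n-1}x_{n+3}+\alpha_1x_{n+1}^2=K_nx_nx_{n+2}.
\]
By the exchange, $(y_n)$ satisfies the same relation. Applied to the reflected solution, the relation for $y$ gives the displayed one with $K_{n+2}$ in place of $K_n$. Both claims follow.
\end{proof}

Put
\[
V_n=\frac{x_nx_{n+3}}{x_{n+1}x_{n+2}},\qquad Z_n=V_{n-2}V_{n-1}=\frac{x_{n-2}x_{n+2}}{x_n^2},\qquad T_n=\frac{K_nx_n^2}{x_{n-1}x_{n+1}} .
\]
The invariance of $H$ and relation \eqref{lyness} in the next lemma are due to \cite{Sv1}. The proof given here works over any field.

\begin{lemma}\label{ids}
The quantity \eqref{H} does not depend on $n$, and
\begin{gather}
T_n=H-V_{n-2}-V_{n-1}=V_n+\alpha_1/V_{n-1},\label{T}\\
T_n(Z_n+\alpha_1)=K_0K_1=J,\label{J}\\
V_{n-2}V_{n-1}V_n=\alpha_0+\alpha_1V_{n-1}.\label{lyness}
\end{gather}
\end{lemma}

\begin{proof}
Write $H_n$ for the right side of \eqref{H}. The system and the definition of $K_n$ give
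\[
V_{n-2}=u_n(a+b\,u_{n-1}),\qquad V_{n-1}=v_{n-1}(d+c\,v_n),\qquad T_n=a\,u_{n-1}+d\,v_n .
\]
The sum of these three expressions is $H_{n-1}$. Equation \eqref{four} at $n+1$ and at $n-1$ gives
\[
T_n=V_n+\alpha_1/V_{n-1}=V_{n-3}+\alpha_1/V_{n-2}.
\]
Hence $H_{n-1}=V_{n-3}+V_{n-2}+T_{n-1}=H_{n-2}$, and \eqref{T} follows.

By \eqref{four}, $T_n(Z_n+\alpha_1)=K_nK_{n+1}$. On the other hand,
\[
Z_n+\alpha_1=ad(1+u_nv_{n-1})+ac\,v_{n-1}+bd\,u_n .
\]
Multiplying this by $a\,u_{n-1}+d\,v_n$ gives $adH+a^2c+d^2b=J$.

Finally, $Z_nV_n=Z_nT_n-\alpha_1V_{n-2}=J-\alpha_1(H-V_{n-1})$. This is \eqref{lyness}, which is \eqref{S5} written in terms of $V_n$.
\end{proof}

\section{Proof of Theorem \ref{laurent}}\label{strong}

We adapt the argument that Hone and Swart used for Somos-4, and we rely on the following result \cite[Theorems 2.1 and 2.2 of the arXiv version]{HS}. Let $(A_n)$ be a generic complex solution of \eqref{S4}. Let
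\[
T=\frac{A_{n-2}A_{n+1}}{A_{n-1}A_n}+\frac{A_{n-1}A_{n+2}}{A_nA_{n+1}}+\frac{\alpha A_n^2}{A_{n-1}A_{n+1}}
\]
be its invariant, and put $\Lambda_0=\Z[\alpha^2,\beta,\alpha^2+\beta T]$. Then there is a sequence $(W_k)$ with $W_2=-\sqrt\alpha$, with $W_k\in\Lambda_0$ for odd $k$ and $W_k\in\sqrt\alpha\,\Lambda_0$ for even $k$, such that
\begin{align*}
A_{n-k}A_{n+k}&=W_k^2A_{n-1}A_{n+1}-W_{k-1}W_{k+1}A_n^2,\\
W_2A_{n-k}A_{n+k+1}&=W_kW_{k+1}A_{n-1}A_{n+2}-W_{k-1}W_{k+2}A_nA_{n+1}.
\end{align*}

Take algebraically independent complex data for \eqref{sys}. Choose $\gamma$ with $\gamma^8=K_0/K_1$ and put $A_n=\gamma^{(-1)^n}x_n$. By \eqref{four}, $(A_n)$ satisfies \eqref{S4} with $\alpha=K\gamma^4$ and $\beta=-\alpha_1$. Lemma \ref{ids} gives $\alpha^2=J$ and $T=H$, so $\Lambda_0=\Z[J,\alpha_1,\alpha_0]$.

Now set $n=k$ in the two identities and return to $x$. In the second identity $\gamma$ cancels. In the first, the coefficient that lies in $\alpha\Lambda_0$ acquires the factor $\gamma^{-4}$, and the other coefficient is unchanged. Since $\alpha\gamma^{-4}=K$, we obtain
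\[
x_0x_{2k}\in\Lambda\,x_{k-1}x_{k+1}+\Lambda\,x_k^2,\qquad
x_0x_{2k+1}\in\Lambda\,x_{k-1}x_{k+2}+\Lambda\,x_kx_{k+1}.
\]
These are identities between rational functions of the data, so they specialize to any non-singular solution over any field. Induction on the index proves the claim for $x_n$. The symmetries give the remaining claims. \qed

\begin{remark}
The generators $\alpha_0,\alpha_1,J,K,x_3,y_3$ all lie in $\mathcal R^*$. So Theorem \ref{laurent} contains the strong Laurent property of \cite{Sv1} for $n\ge0$. Together with the reflection $n\mapsto2-n$, it also contains the ordinary Laurent property.

The restriction $n\ge0$ is needed, although \cite{Sv1} asserts membership in $\mathcal R^*$ for all $n\in\Z$. In the example of that paper (the first example of Section \ref{examples}), all generators of $\mathcal R^*$ are integers, but $y_{-1}=5/2$.

Theorem \ref{laurent} also contains \cite[Theorem 1.4]{Sv2}. Indeed, by \eqref{four}--\eqref{J} its generators lie in $\Z[\alpha_1,H,x_{-2},x_2,x_{-1}^{\pm1},x_0^{\pm1},x_1^{\pm1}]$.
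\end{remark}

\section{Valuations of the first kind}\label{first}

Extend $\nu$ to a complete algebraically closed field $\Omega\supset F$ with value group $\mathbb Q$. The substitution $(x_n,y_n)\mapsto\gamma^{n^2}(x_n,y_n)$, $\gamma\in\Omega^*$, multiplies the four parameters by $\gamma^4$. It multiplies $H,\alpha_1,\alpha_0,J,\Delta$ by $\gamma^4,\gamma^8,\gamma^{12},\gamma^{12},\gamma^{24}$ respectively. Hence it adds $\nu(\gamma)$ to $\kappa$ and does not change $\ell$, $m$, $\rho$ or the kind of $\nu$. We may use it freely when proving Theorem \ref{main}(a).

\begin{lemma}\label{firstlemma}
The first assertion of Theorem \ref{main}\textup{(a)} holds for valuations of the first kind.
\end{lemma}

\begin{proof}
Normalize so that $e=0$. Then $\kappa=0$, the elements $H,\alpha_0,\alpha_1$ are integral, and at least one of $\alpha_0,\alpha_1$ is a unit. Write $Z=Z_n$. Two applications of \eqref{lyness} in each direction give
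\begin{align*}
Z^2Z_{n+2}&=\alpha_1^2Z+\alpha_0(Z+\alpha_1)V_{n-2},\\
Z^2Z_{n-2}&=\alpha_1^2Z+\alpha_0(Z+\alpha_1)V_{n-1}.
\end{align*}
By \eqref{T} and \eqref{J}, $(Z+\alpha_1)(V_{n-2}+V_{n-1})=HZ-\alpha_0$. Adding and multiplying the two equations, we obtain the identity in $S$
\begin{multline*}
Z^2(S-Z_{n-2})(S-Z_{n+2})=Z^2S^2-\bigl((2\alpha_1^2+\alpha_0H)Z-\alpha_0^2\bigr)S\\
+\alpha_0^2Z+\alpha_1^4+\alpha_0\alpha_1(\alpha_1H+2\alpha_0).
\end{multline*}

Put $j_n=\max\{0,-\nu(Z_n)/2\}$. The least valuation of a coefficient on the right is $-4j_n$. For $\nu(Z)\le0$ it is attained by $Z^2$. For $\nu(Z)>0$, the coefficient of $S$ is a unit if $\alpha_0$ is a unit, and the constant term is a unit otherwise. Gauss's lemma now gives $2\nu(Z_n)-2j_{n-2}-2j_{n+2}=-4j_n$, that is,
\[
\nu(x_{n-2})-2\nu(x_n)+\nu(x_{n+2})=\nu(Z_n)=j_{n-2}-2j_n+j_{n+2}.
\]
Thus $\nu(x_n)-j_n$ is an affine function on each class modulo $2$. If $j_n>0$, then $\nu(Z_n)=-2j_n$, which forces $j_{n-2}=j_{n+2}=0$.
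\end{proof}

\section{Valuations of the second kind}\label{second}

Normalize so that $H=1$. Then $\alpha_0$ and $\alpha_1$ have positive valuation, and hence $\ell=\nu(J)>0$ and $m=\nu(\Delta)>0$. If $J=0$, then $\alpha_1\ne0$ and $\Delta=-\alpha_1(1+4\alpha_1)^2\neq0$. This justifies the claims made in Definition \ref{kinds}.

Consider the cubic
\[
E:\quad Y^2+XY+JY=X^3+\alpha_1X^2
\]
with the point $P=(0,0)$. It is a model of the curve attached to Somos-5 in \cite{Ho,Sv2}. Its discriminant is $J^2\Delta$, of valuation $L=2\ell+m$, and $c_4=(1+4\alpha_1)^2-24J$ is a unit. Put
\begin{equation}
X_n=-(Z_n+\alpha_1)=-K_{n+1}\frac{x_{n-1}x_{n+1}}{x_n^2},\qquad Q_n=(X_n,-V_{n-1}X_n).\label{X}
\end{equation}

\begin{lemma}\label{points}
Let $J\ne0$. Then $Q_n\in E$ for all $n$. Either every $Q_n$ is the singular point of $E$, or every $Q_n$ is smooth and $Q_{n+1}=Q_n+P$.
\end{lemma}

\begin{proof}
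Let $V=V_{n-1}$. By \eqref{T} and \eqref{J},
\[
X_nX_{n+1}=JV,\qquad X_n+X_{n+1}=V^2-V-\alpha_1 .
\]
So the line $Y=-VX$ cuts $E$ in $P$, $Q_n$ and $Q'=(X_{n+1},-VX_{n+1})$. Negation on $E$ is $Y\mapsto-Y-X-J$. Since $J=-T_{n+1}X_{n+1}$ and $V-1+T_{n+1}=-V_n$, it sends $Q'$ to $Q_{n+1}$. The point $P$ is smooth, and a singular point counts twice in the intersection. Hence $Q_n$ and $Q'$ are both smooth or both singular.
\end{proof}

We recall Tate's uniformization \cite{Ta}, \cite[Chapter V]{Si}. An elliptic curve over $\Omega$ whose $j$-invariant has valuation $-L<0$ is isomorphic to a Tate curve $E_q$ with $\nu(q)=L$. The invariant $c_4(E_q)$ is a unit. There is a group isomorphism $z\mapsto(X_q(z),Y_q(z))$ from $\Omega^*/q^{\Z}$ onto $E_q(\Omega)$, and
\begin{equation}
X_q(z)-X_q(w)=-\frac{w\,\theta(zw)\theta(z/w)}{\theta(z)^2\theta(w)^2},\qquad 2Y_q(z)+X_q(z)=\frac{z\,\theta(z^2)}{\theta(z)^4},\label{tate}
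\end{equation}
where
\[
\theta(z)=(1-z)\prod_{k\ge1}\frac{(1-q^kz)(1-q^k/z)}{(1-q^k)^2}.
\]
Note that $\theta(qz)=-\theta(z)/z$, and that $\nu(\theta(z))=\nu(1-z)$ for $|\nu(z)|<L$.

We also allow $q=0$, $L=\infty$. Every nodal Weierstrass cubic is isomorphic to $E_0:Y^2+XY=X^3$. The smooth points of $E_0$ are parametrized by $X_0=z/(1-z)^2$, $Y_0=z^2/(1-z)^3$, and \eqref{tate} holds with $\theta(z)=1-z$. The node corresponds to $z=0$.

\begin{lemma}\label{thetalemma}
Let $J\ne0$. There are $\omega\in\Omega$ with $\nu(\omega)=\ell$ and $z_0\in\Omega$ such that, with $z_n=z_0\omega^n$,
\begin{equation}
\nu(x_n)=\tfrac14\ell n^2+\lambda n+\mu_n+\nu(\theta(z_n)),\label{thetaf}
\end{equation}
where $\lambda$ is a constant and $\mu_{n+2}=\mu_n$.
\end{lemma}

\begin{proof}
Choose an isomorphism $E\cong E_q$. It has the form
\[
X=r^2X_q+\mathrm{const},\qquad 2Y+X+J=r^3(2Y_q+X_q),
\]
and $r$ is a unit because both invariants $c_4$ are units. Let $\omega$ correspond to $P$. Composing with negation if necessary, we may assume that $0\le\nu(\omega)\le L/2$.

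The tangent at $P$ is $Y=0$, so $X(2P)=-\alpha_1$. Hence \eqref{tate} gives
\[
J=\frac{r^3\omega\,\theta(\omega^2)}{\theta(\omega)^4},\qquad \alpha_1=\frac{r^2\omega\,\theta(\omega^3)}{\theta(\omega)\theta(\omega^2)^2}.
\]
Suppose that $\nu(\omega)=0$, and put $s_k=\nu(1-\omega^k)\ge0$. Since $J$ and $\alpha_1$ have positive valuation, $s_2>4s_1$ and $s_3>s_1+2s_2$. But $\omega^2(1-\omega)=(1-\omega^3)-(1-\omega^2)$ gives $s_1\ge\min\{s_2,s_3\}$, a contradiction.

So $\nu(\omega)>0$, the element $\theta(\omega)$ is a unit, and $\ell=\nu(\omega)+\nu(\theta(\omega^2))\ge\nu(\omega)$. If $L$ is finite, then $\ell<L/2$ because $m>0$. In all cases $0<\nu(\omega^2)<L$, so $\theta(\omega^2)$ is a unit and $\nu(\omega)=\ell$.

By Lemma \ref{points}, $Q_n$ corresponds to $z_n=z_0\omega^n$, with $z_0=0$ if $Q_n$ is the node. Therefore
\begin{equation}
X_n=-\frac{r^2\omega}{\theta(\omega)^2}\cdot\frac{\theta(z_{n-1})\theta(z_{n+1})}{\theta(z_n)^2}.\label{Xtheta}
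\end{equation}
Comparison with \eqref{X} shows that the second difference of $\nu(x_n)-\nu(\theta(z_n))$ equals $\ell-\nu(K_{n+1})$. This is $2$-periodic, and its mean is $\ell/2$ because $K_0K_1=J$. Summing twice gives \eqref{thetaf}.
\end{proof}

\begin{lemma}\label{secondlemma}
The first assertion of Theorem \ref{main}\textup{(a)}, and its exceptional version, hold for valuations of the second kind.
\end{lemma}

\begin{proof}
\emph{Case $J\Delta\ne0$.} Let $f$ be the $L$-periodic function with $f(t)=-t(L-t)/(2L)$ on $[0,L]$. Put $t_n=\nu(z_n)=t_0+n\ell$. The two properties of $\theta$ noted above give
\[
\nu(\theta(z_n))=\frac{t_n}2-\frac{t_n^2}{2L}+f(t_n)+i_n,
\]
where $i_n=\nu(1-z_nq^{-t_n/L})\ge0$ if $t_n\in L\Z$, and $i_n=0$ otherwise. Since
\[
\frac\ell4-\frac{\ell^2}{2L}=\frac{\ell m}{4L}=\kappa,
\]
formula \eqref{thetaf} becomes, with new $\lambda$ and $\mu_n$,
\begin{equation}
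\nu(x_n)=\kappa n^2+\lambda n+\mu_n+f(t_n)+i_n,\qquad \mu_{n+2}=\mu_n .\label{formula}
\end{equation}

On a class $C$ modulo $\rho$, both $\mu_n$ and $f(t_n)$ are constant. Moreover, either $i_n=0$ throughout $C$, or $i_{n+k\rho}=\nu(1-\sigma\zeta^k)$ for some units $\sigma,\zeta$. For any unit $s$,
\[
\min\{\nu(1-s),\nu(1-s\zeta)\}=\min\{\nu(1-s),\nu(1-\zeta)\}=\min\{\nu(1-s\zeta),\nu(1-\zeta)\}.
\]
Hence $\min\{i_n,i_{n+\rho}\}$ is constant on $C$. Replacing $i_n$ by this constant in \eqref{formula} gives the required $\varphi$.

\emph{Case $J\neq0$, $\Delta=0$.} Here $q=0$ and $\kappa=\ell/4$. In \eqref{thetaf} we have $\nu(1-z_n)\ge\min\{0,t_0+n\ell\}$, with equality for all but at most one $n$. The polynomials are $\kappa n^2+\lambda n+\mu_n$ and, if $z_0\ne0$, the same polynomial plus $t_0+n\ell$.

\emph{Case $J=0$.} Here $m=\nu(\alpha_1)$ and $\kappa=m/8$. After a shift of the index we may assume that $K_1=0$. For even $n$, \eqref{four} reads $x_{n-2}x_{n+2}=-\alpha_1x_n^2$. So on the even class $\nu(x_n)$ is a polynomial with leading coefficient $\kappa$.

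For odd $n$, \eqref{T} reads $V_{n-2}+V_{n-1}=1$. In terms of $s_n=x_n/x_{n-1}$ this is
\[
s_{n+2}=s_n+\alpha_1s_{n-2}.
\]
The roots $\omega_1,\omega_2$ of $S^2-S-\alpha_1$ have valuations $0$ and $m$, and $s_{2k+1}=C_1\omega_1^k+C_2\omega_2^k$. Therefore
\[
\nu(x_{2k+1})\ge\nu(x_{2k})+\min\{\nu(C_1),\ \nu(C_2)+km\},
\]
with equality for all but at most one $k$.
\end{proof}

For rational data, the polynomials in the two exceptional cases are computed by solving one quadratic equation. It gives the tangents at the node in the first case, and $\omega_1,\omega_2$ in the second.

\begin{remark}\label{phase}
Formula \eqref{formula} remains valid when the normalization $H=1$ is undone. Its phase can be read from the terms as follows. Let $\|t\|$ be the distance from $t$ to $L\Z$, and put
\[
\delta_n=\nu\bigl(K_{n+1}x_{n-1}x_{n+1}/(H^2x_n^2)\bigr).
\]
The right side of \eqref{Xtheta} depends only on $z_n^{\pm1}$ modulo $q^{\Z}$, so we may evaluate it with $\nu(z_n)=\|t_n\|$. This gives $\delta_n\le0$ if $\|t_n\|=0$, $\delta_n=\|t_n\|$ if $0<\|t_n\|<\ell$, and $\delta_n\ge\ell$ if $\|t_n\|\ge\ell$.
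\end{remark}

\section{Proof of Theorem \ref{main} and of its corollaries}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{firstlemma} and \ref{secondlemma}, only \eqref{phi} remains to be proved in part (a). Since $\varphi(n-\rho)+\varphi(n+\rho)=2\varphi(n)+2\kappa\rho^2$, both entries of the minimum are at least $\varphi(n)$. If the first exceeds $\varphi(n)$, then equality holds at $n\pm\rho$, and the second equals $\varphi(n)$.

We turn to (b). Let $\psi$ be the minimum of the polynomials attached to $C$. Condition (ii) is clearly necessary. If (i) fails for $\varphi$, then $\varphi$ is negative at two neighbouring points of $C\cap I$. At one of them $\nu(x_n)=\psi(n)\le\varphi(n)<0$. So (i) is necessary too.

Conversely, assume (i) and (ii), and fix $\varphi$. By (i), $\kappa\ge0$, so $\varphi$ is convex. We claim that $\varphi\ge0$ on $C\cap I$, except possibly at $n_0$. This is clear if $\varphi(n_0)\ge0$. Otherwise $\nu(x_{n_0})\ge0>\psi(n_0)$, so equality holds at both neighbours of $n_0$. Then
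\[
\varphi(n_0\pm\rho)\ge\psi(n_0\pm\rho)=\nu(x_{n_0\pm\rho})\ge0
\]
whenever the index lies in $I$, and convexity proves the claim. Thus each $n\in C\cap I$ either is one of the points $n_0$, which are covered by (ii), or satisfies $\nu(x_n)\ge\psi(n)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Rescaling does not change $\kappa$, so $\kappa\ge0$ is necessary by (i). Conversely, let $\kappa\ge0$ for all $p$. Only finitely many primes occur in denominators. For each of them, Theorem \ref{main}(a) bounds $\nu_p(x_n)$ and $\nu_p(y_n)$ below by an affine function of $n$. A suitable factor $AB^n$ therefore clears all denominators for $n\ge0$.

Now let $a,b,c,d\in\Z$. If $\nu_p(H)\ge0$, then $\kappa\ge0$ by definition. If $\tau=-\nu_p(H)>0$, then $\nu_p(\alpha_1)\ge0$ and $\nu_p(\alpha_0)\ge-\tau$. So $\nu_p$ is of the second kind, and $\kappa\ge0$ is exactly \eqref{ineq}.

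Suppose that $\nu_p(\eta)<0$. Then $\nu_p(\alpha_0)=\nu_p(\eta)$, and $\alpha_0H^3$ is the unique term of least valuation in $\Delta$. Hence
\begin{equation}
m=\nu_p(bc)+2\tau<3\tau .\label{meta}
\end{equation}
If also $\nu_p(\xi)<0$, then $\nu_p(J)<0$ and $\ell<3\tau$, so \eqref{ineq} fails. If $p\nmid bc$, then $m=2\tau$, and \eqref{ineq} forces $\ell=\infty$, that is, $J=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nofinite}]
Suppose that such a family exists, and write its members as quotients of non-zero integer polynomials. Choose positive integers $c_1,\dots,c_{10}$ at which no non-empty partial sum of the terms of any of these polynomials vanishes. Choose a prime $p$ dividing none of these sums and none of the $c_i$. For data of the form $c_ip^{w_i}$, the valuation of each member of the family is then a difference of two minima of integer linear forms in $w$.

Take exponents such that
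\[
\nu(a)=\nu(d)=A,\qquad \nu(b)=\nu(c)=B,\qquad \nu(y_2)=N+B+\tau,
\]
and such that the other five initial values have valuation $N$. Let $U$ be the open cone $0<B<A$, $\tau>2B$. In $U$ we have $\nu(H)=-\tau$ and $\ell=2A+2\tau$, and \eqref{meta} gives $m=2B+2\tau$. So $\kappa$ has the sign of
\[
G=2AB+B\tau-\tau^2 .
\]

The real points $(A,B,\tau,N)$ at which all the piecewise linear valuations are non-negative form a finite union of closed rational polyhedral cones. The same is true of the projection $\Pi$ of this set along $N$.

Increasing $N$ multiplies the solution by a power of $p$. Hence, by Theorem \ref{main}, an integer point of $U$ with $G>0$ gives a $p$-integral solution for large $N$, while one with $G<0$ never does. By homogeneity, $\Pi$ contains all rational points of $U$ with $G>0$ and none with $G<0$.

So the part of the cone $G=0$ inside $U$ lies in the boundary of $\Pi$, and hence in finitely many planes. This part is non-empty, since it contains $(3,1,3)$, and the form $G$ is non-degenerate. This is a contradiction.
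\end{proof}

\section{Two pairs of integer sequences}\label{examples}

\subsection*{The conjecture on common divisors}
The example of \cite{Sv1} has $(a,b,c,d)=(4,2,1,4)$ and begins
\[
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\ \hline
x_n&1&1&2&11&164&4210\\
y_n&1&1&3&16&194&6892
\end{array}
\]
Here $H=39/2$, $\alpha_1=14$, $\alpha_0=87$, $J=360$, $K_1=20$ and $K_0=18$. All terms with $n\ge0$ are integers by Theorem \ref{laurent}. It is conjectured in \cite{Sv1} that $\gcd(x_n,y_n)=2^{\varepsilon(n)}$ with $\varepsilon$ non-decreasing.

\begin{theorem}
The conjecture is true. The values $\varepsilon(0),\dots,\varepsilon(4)$ are $0,0,0,0,1$, and $\varepsilon(n)=(n^2+r_n)/20$ for $n\ge5$, where $r_n$ has period $10$ and
\[
(r_0,\dots,r_9)=(0,-1,16,-9,24,-5,4,11,-4,19).
\]
\end{theorem}

\begin{proof}
Put $A_n=x_ny_{n+1}$ and $B_n=x_{n+1}y_n$. The system and \eqref{H} give the identity in $S$
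\begin{multline*}
(A_{n-1}S+B_{n-1})(A_{n+1}S+B_{n+1})=B_n(aA_n+bB_n)S^2\\
+(HA_nB_n-dA_n^2-aB_n^2)S+A_n(cA_n+dB_n).
\end{multline*}
Let $p$ be odd. The forms $2B(2A+B)$ and $A(A+4B)$ have a common non-trivial zero modulo $p$ only if $p=7$ and $B=-2A$. At that zero the middle form equals $-59A^2\not\equiv0$. By Gauss's lemma, $M_n=\min\{\nu_p(A_n),\nu_p(B_n)\}$ therefore satisfies $M_{n-1}+M_{n+1}=2M_n$. Since $M_0=M_1=0$, all $M_n$ vanish. The number $\gcd(x_n,y_n)$ divides both $A_n$ and $B_n$, so it is a power of $2$.

For $\nu=\nu_2$ we have $\ell=6$, $m=3$, $L=15$ and $\kappa=1/20$. We apply Remark \ref{phase}.

For $(x_n)$ we find $\delta_1=4$ and $\delta_2=2$. So $t_n\equiv6n+5\pmod{15}$, and $i_n=0$ for all $n$. The first three terms give $\lambda=0$, $\mu_0=5/3$ and $\mu_1=17/12$. Then \eqref{formula} reads $\nu(x_n)=(n^2+r_n)/20$.

For $(y_n)$ we find $\delta_3=-4$, so $t_n\equiv6(n-3)$ and $f(t_n)\ge-9/5$. The first three terms give $\lambda=1/5$, $\mu_0=6/5$ and $\mu_1=19/20$. Hence $\nu(y_n)\ge(n^2+4n-17)/20$.

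For $n\ge6$ it follows that $\nu(y_n)-\nu(x_n)\ge(4n-41)/20>-1$. As the valuations are integers, $\varepsilon(n)=\nu(x_n)$. The table covers $n\le5$. Finally, $r_{n+1}-r_n\ge-29$, so for $n\ge5$ the integer $\varepsilon(n+1)-\varepsilon(n)$ is at least $(2n-28)/20>-1$.
\end{proof}

\subsection*{An integer solution with non-integral $\xi$ and $J$}
Let $(a,b,c,d)=(1,2,2,1)$, and take the initial values at $n=0,1,2$ from the table
\[
\begin{array}{c|cccccccccc}
n&-3&-2&-1&0&1&2&3&4&5&6\\ \hline
x_n&81&15&3&2&2&2&10&36&312&6624\\
y_n&54&6&3&1&1&2&4&24&264&2448
\end{array}
\]
Here $H=\xi=19/2$ and $J=27/2$. So the strong Laurent properties of \cite{HS,Sv1,Sv2} and Theorem \ref{laurent} do not give integrality, even after a shift or a rescaling. Odd primes cannot occur in denominators, by the Laurent property.

For $\nu=\nu_2$ we have $\alpha_1=-3$, $\alpha_0=42$ and $\Delta=11172$. Hence $\ell=2$, $m=8$, $L=12$ and $\kappa=1/12$. Also $K_1=3$ and $K_0=9/2$.

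For $(x_n)$ we find $\delta_1=1$, $\delta_2=2$, so $t_n\equiv2n-1\pmod{12}$. For $(y_n)$ we find $\delta_2=2$, $\delta_3=1$, so $t_n\equiv2n-7$. In both cases $i_n=0$, $\lambda=1/6$, $\mu_0=35/24$, $\mu_1=29/24$ and $f(t_n)\ge-35/24$. Thus
\[
\nu(x_n),\ \nu(y_n)\ge\frac{(n+1)^2-4}{12}>-1,
\]
and both sequences consist of integers for all $n\in\Z$.

\section{Conclusion}

Theorem \ref{laurent} refines the Laurent properties known for system \eqref{sys}. Theorem \ref{main} replaces the sufficient conditions that follow from them by a necessary and sufficient one. By Remark \ref{special}, it also settles the integrality problem for non-singular Somos-4 and Somos-5 sequences. Corollary \ref{nofinite} explains why this could not be achieved by enlarging the list of polynomial generators.

Two questions are not addressed here. The first concerns solutions with zero terms, continued by means of the Laurent property. The second concerns Gale--Robinson equations of higher order, where one would expect tropical theta functions in several variables to take the place of $f$.

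\begin{thebibliography}{99}

\bibitem{ABY} A. Akbary, J. Bleaney, S. Yazdani, \emph{On symmetries of elliptic nets and valuations of net polynomials}, arXiv:1408.6623.

\bibitem{AY} H. L. E. Au-Yeung, \emph{An upper bound for valuations of elliptic nets at primes of bad reduction}, arXiv:2610.20273.

\bibitem{CH} J. Cheon, S. Hahn, \emph{Explicit valuations of division polynomials of an elliptic curve}, Manuscripta Math. \textbf{97} (1998), 319--328.

\bibitem{FZ} S. Fomin, A. Zelevinsky, \emph{The Laurent phenomenon}, Adv. Appl. Math. \textbf{28} (2002), 119--144.

\bibitem{FH} A. P. Fordy, A. N. W. Hone, \emph{Discrete integrable systems and Poisson algebras from cluster maps}, arXiv:1207.6072.

\bibitem{Ho} A. N. W. Hone, \emph{Sigma function solution of the initial value problem for Somos 5 sequences}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5019--5034.

\bibitem{HS} A. N. W. Hone, C. Swart, \emph{Integrality and the Laurent phenomenon for Somos 4 and Somos 5 sequences}, Math. Proc. Cambridge Philos. Soc. \textbf{145} (2008), 65--85; arXiv:math/0508094.

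\bibitem{Na} Y. Nakata, \emph{The solution to the initial value problem for the ultradiscrete Somos-4 and 5 equations}, arXiv:1701.04262.

\bibitem{Si} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{St} K. E. Stange, \emph{Integral points on elliptic curves and explicit valuations of division polynomials}, Canad. J. Math. \textbf{68} (2016), 1120--1158; arXiv:1108.3051.

\bibitem{Sv1} A. K. Svinin, \emph{On a certain system of discrete equations with the Laurent property}, arXiv:2611.02309.

\bibitem{Sv2} A. K. Svinin, \emph{On the Laurent property for the Somos-5 equation}, arXiv:2612.38121.

\bibitem{Ta} J. Tate, \emph{A review of non-Archimedean elliptic functions}, in: Elliptic Curves, Modular Forms, \& Fermat's Last Theorem, International Press, 1995, 162--184.

\end{thebibliography}

\end{document}
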